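\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pd}{\operatorname{prod}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Products of curves and covers of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is not known whether a very general polarized $K3$ surface is dominated by a product of two curves. We prove that no such domination exists with degree bounded independently of the genus. If a complex $K3$ surface has Picard rank 1 and genus $g$, every dominant rational map to it from a product of two curves has degree greater than $\frac16(2g-2)^{1/5}$.

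The bound is derived from an inequality for arbitrary covers, with no hypothesis on the branch curve or the monodromy. For fixed $k\geq 2$, the inequality also shows that the least canonical volume of a cover of degree $k$ has exact order of growth $\sqrt g$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\subsection{Products of curves}
Let $S$ be a nonsingular projective $K3$ surface over $\C$. The surface $S$ is {\em dominated by a product of curves} if there is a dominant rational map
\begin{equation}\label{dom}
\psi: C_1\times C_2 \dashrightarrow S
\end{equation}
with $C_1$ and $C_2$ nonsingular projective curves. Equivalently, $S$ is swept out by a family of curves whose normalizations have constant moduli.

Grothendieck asked if every variety is dominated by a product of curves, and Serre found a counterexample inside an abelian variety \cite{CS}. Deligne \cite{De} and Schoen \cite{Sc} gave obstructions from Hodge theory and monodromy which apply, for example, to very general surfaces of degree at least 5 in $\PP^3$. These obstructions vanish for $K3$ surfaces because of the Kuga--Satake construction.

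\begin{Question}\label{q1}
Is a very general polarized $K3$ surface of genus $g$ dominated by a product of curves?
\end{Question}

Many special $K3$ surfaces admit maps \eqref{dom}. Examples include the Kummer surfaces, the double planes branched along six lines studied by Paranjape \cite{Pa}, and the quotients of products in \cite{GP}. In the other direction, Dutta and Huybrechts \cite{DH} show that the nonsingular curves in nonprimitive ample linear systems vary maximally in moduli. The curves obtained from \eqref{dom}, however, can have arbitrary singularities.

As with the measures of irrationality and association of \cite{BDELU,LM}, the problem has a quantitative form. Let
$$\pd(S)\in\{2,3,\ldots\}\cup\{\infty\}$$
be the least degree of a map \eqref{dom}, the minimum being taken over all pairs of curves of all genera.

\begin{Question}\label{q2}
Is $\pd(S)$ bounded on projective $K3$ surfaces? Is it at least bounded on the very general surfaces of infinitely many genera?
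\end{Question}

We know of no earlier lower bound for $\pd(S)$ which grows with the genus. Our main result answers both parts of Question \ref{q2} negatively. Define
$$\mu(S)=\min\{\,\Gamma^2 \ |\ \Gamma\subset S \text{ an irreducible curve}\,\}.$$
If $\Pic(S)=\Z L$ with $L^2=2g-2$, then $\mu(S)=2g-2$.

\begin{Theorem}\label{main}
If a $K3$ surface $S$ admits a map \eqref{dom} of degree $k$, then $\mu(S)<(6k)^5$. In particular, every $K3$ surface of Picard rank $1$ and genus $g$ satisfies
$$\pd(S)>\frac16\,(2g-2)^{1/5}.$$
\end{Theorem}

Once $2g-2\geq(6k)^5$, the primitively polarized $K3$ surfaces of genus $g$ with $\pd(S)\leq k$ are therefore confined to the Noether--Lefschetz locus.

\subsection{Covers}
A {\em cover of degree $k$} of $S$ is a dominant rational map
$$f: Y\dashrightarrow S$$
of degree $k$ from a nonsingular irreducible projective surface. The holomorphic 2-form of $S$ pulls back to $Y$, so $Y$ has a unique minimal model $Y_{\min}$. The {\em canonical volume} is
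$$\vol(Y)=K_{Y_{\min}}^2=\lim_{m\to\infty}\frac{2\,h^0(Y,mK_Y)}{m^2}.$$
Theorem \ref{main} is a consequence of the following constraint on all covers.

\begin{Theorem}\label{cov}
Let $Y\dashrightarrow S$ be a cover of degree $k\geq2$ of a $K3$ surface, and let $v=\vol(Y)$. Then
\begin{equation}\label{ineq}
\mu(S)\leq (v+1)^2+650\,k^3v+1010\,k^4 .
\end{equation}
\end{Theorem}

The dependence of \eqref{ineq} on $v$ has the correct order. Let $V_k(S)$ be the least canonical volume of a cover of degree $k$.

\begin{Theorem}\label{sharp}
Let $S$ have Picard rank $1$ and genus $g$. For all $k\geq 2$,
$$\sqrt{2g-2}-326\,k^3\ \leq\ V_k(S)\ \leq\ 16\,k\sqrt{2g-2}.$$
\end{Theorem}

The closest earlier result is due to Ein and Lazarsfeld \cite{EL}. They prove that the least geometric genus of a pencil of curves on such a surface has order $\sqrt g$. Their estimate for the multiplicities of base points is adapted in Section \ref{low}. The upper bound in Theorem \ref{sharp} is obtained from pencils with a point of high multiplicity, as in \cite{EL,St}.

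\subsection{Outline of the proof}
The map $\psi$ may have base points, contract curves, and be branched along a very singular curve. We use only global intersection numbers, so none of these features has to be analyzed locally. There are four steps.
\begin{enumerate}
\item[(i)] A small perturbation of $K_Y$ gives a nef class $P$. On the Galois closure of the cover, $P$ has $k$ conjugates $P_1,\ldots,P_k$.
\item[(ii)] The locus where two sheets coincide is a divisor on the Galois closure. The Lefschetz formula bounds its self-intersection from below. By the Hodge index theorem, $P_i$ and $P_j$ are close whenever the corresponding sheets meet along a curve of large enough degree.
\item[(iii)] If the monodromy is primitive, all the $P_i$ are close, and their sum has small self-intersection. But the sum descends to a blow-up of $S$, where its self-intersection is large if $\mu(S)$ is large. Theorem \ref{cov} follows.
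\item[(iv)] A product which realizes $\pd(S)=k$ has canonical volume at most $8k^2$.
\end{enumerate}
The use of the Hodge index theorem on a fiber product of covers goes back to Kulikov's work \cite{Ku} on generic covers of the plane. The bound for the Lefschetz number in (ii) is the positivity argument of Weil and Serre \cite{Se}.

Question \ref{q1} remains open. Inequality \eqref{ineq} places no restriction on covers whose degree is large compared to $\mu(S)$, so the method cannot show that $\pd(S)$ is infinite. We do not claim that the exponent $\frac15$ is optimal.

\section{Invariants of a cover}\label{inv}

\subsection{Reductions}\label{red}
Let $\mu=\mu(S)$. A cover is {\em primitive} if no field lies strictly between $\C(S)$ and $\C(Y)$. Every cover of degree $k\geq2$ factors through a primitive cover $Y_1\dashrightarrow S$ of degree between 2 and $k$. Since pluricanonical forms pull back,
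$$\vol(Y_1)\leq \vol(Y).$$
The right side of \eqref{ineq} increases with $k$ and $v$, and it exceeds $k$. To prove Theorem \ref{cov}, we may therefore assume that $f$ is primitive and
\begin{equation}\label{kmu}
2\leq k\leq \mu.
\end{equation}
After resolving the indeterminacy and blowing down, we may also assume that $f:Y\to S$ is a morphism which contracts no $(-1)$-curve. These assumptions remain in force through Section \ref{pf2}.

\subsection{The branch curve}
Since $\mu>0$, every curve on $S$ lies in the positive cone. By the Hodge index theorem, any two irreducible curves have intersection number at least $\mu$. Hence every nonzero effective divisor on $S$ is ample with self-intersection at least $\mu$.

Let $\sigma$ be a nonzero holomorphic 2-form on $S$, and let
$$R=\operatorname{div}(f^*\sigma)\in|K_Y|,\qquad B=f_*R.$$
If $B=0$, the normalization of $S$ in $\C(Y)$ is \'etale over $S$ by purity of the branch locus. Since $S$ is simply connected and $k\geq 2$, we conclude $B\neq0$. Define a real number $b$ and real divisor classes $A$ and $H$ by
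$$b=\sqrt{B^2/\mu}\ \geq 1,\qquad A=\frac{B}{b\mu},\qquad H=f^*A.$$
The class $A$ is ample with $A^2=1/\mu$. By the Hodge index theorem, $A$ has degree at least 1 on every curve of $S$. Therefore
\begin{equation}\label{one}
H\cdot\Gamma\geq 1
\end{equation}
for every irreducible curve $\Gamma\subset Y$ not contracted by $f$. We also have
\begin{equation}\label{HH}
K_Y\cdot H=b,\qquad 0<H^2=k/\mu\leq1 .
\end{equation}

\subsection{The adjoint class}
Let $P=K_Y+H$, and let
$$\beta=\sum_{r=0}^4\dim H^r(Y,\C)$$
be the total Betti number of $Y$.

\begin{Lemma}\label{num}
The class $P$ is nef, and
$$b\leq P\cdot H\leq 2b,\qquad K_Y\cdot P\leq v+b,\qquad P^2\leq v+3b,$$
$$\beta\leq 6v+39b.$$
\end{Lemma}

\begin{proof}
Since $K_Y$ is effective, an irreducible curve $\Gamma$ with $K_Y\cdot\Gamma<0$ is a $(-1)$-curve. Such a curve is not contracted, so $P\cdot\Gamma\geq0$ by \eqref{one}. As $H$ is nef, so is $P$. The bounds on the intersection numbers follow from \eqref{HH}, $K_Y^2\leq v$, and $b\geq1$. From $P^2\geq0$, we obtain
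\begin{equation}\label{Ksq}
-K_Y^2\leq 2b+1.
\end{equation}

Let $p_g$ and $q$ be the geometric genus and the irregularity of $Y$. If $Y$ is of general type, Noether's inequality \cite{BHPV} gives $p_g\leq v/2+2$. Suppose $Y$ is not of general type and $p_g\geq2$. The canonical image is then a nondegenerate curve in $\PP^{p_g-1}$, so a general canonical divisor contains at least $p_g-1$ moving curves. None of them is contracted by $f$. Hence $p_g-1\leq b$ by \eqref{one} and \eqref{HH}. In all cases,
$$p_g\leq v/2+b+1.$$
Noether's formula and \eqref{Ksq} now yield
\begin{align*}
\beta=\chi_{top}(Y)+8q&=12+12p_g-4q-K_Y^2\\
&\leq 6v+14b+25\ \leq\ 6v+39b. \qedhere
\end{align*}
\end{proof}

\section{The Galois closure}\label{gal}

\subsection{Sheets}
Let $G$ be the Galois group of the Galois closure of $\C(Y)/\C(S)$. By equivariant resolution, the closure is the function field of a nonsingular projective surface $Z$ on which $G$ acts and for which the $k$ embeddings of $\C(Y)$ over $\C(S)$ are given by morphisms
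$$p_1,\ldots,p_k: Z\to Y.$$
We call the $p_i$ the {\em sheets}. The composition $f\circ p_i$ is independent of $i$. So is the class $p_i^*H$, which we again denote by $H$.

The group $G$ permutes the sheets by composition. The action is transitive and, by Section \ref{red}, primitive. Let $G_1$ be the stabilizer of $p_1$. Every sheet has degree
$$n=|G_1|=|G|/k.$$
We normalize the intersection form of $Z$ by
$$\la x,y\ra=\frac{x\cdot y}{n},$$
so each $p_i^*$ preserves intersection numbers. Since $\la H,H\ra>0$, the form is negative definite on the orthogonal complement of $H$ in $H^{1,1}(Z,\mathbb{R})$.

\subsection{Coincidence divisors}
Let $\Delta\subset Y\times Y$ be the diagonal. After further equivariant blow-ups of $Z$, we may assume that all the subschemes
$$E_{ij}=(p_i,p_j)^{-1}(\Delta)\subset Z,\qquad i\neq j,$$
are Cartier divisors, possibly empty. The sheets $p_i$ and $p_j$ agree on $E_{ij}$. We obtain an effective $\mathbb{Q}$-divisor on $Y$,
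$$R_{ij}=\frac1n\,p_{i*}E_{ij}=\frac1n\,p_{j*}E_{ij},$$
which depends only on the $G$-orbit of $(i,j)$. Let
$$a_j=\la E_{1j},H\ra=R_{1j}\cdot H\geq 0,\qquad j\neq1,$$
and let $m_j$ be the size of the $G_1$-orbit of the sheet $p_j$.

\begin{Lemma}\label{coin}
The divisors $R_{1j}$ have the following properties:
\begin{enumerate}
\item[(i)] $R-\sum_{j\neq1}R_{1j}$ is effective,
\item[(ii)] $\sum_{j\neq 1}a_j=b$,
\item[(iii)] if $a_j>0$, then $a_j\geq 1/m_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\Gamma\subset Y$ be an irreducible curve. The birational morphism $Z/G_1\to Y$ is an isomorphism over the general point of $\Gamma$, so the fiber of $p_1$ there is a $G_1$-orbit. In particular, $G_1$ acts transitively on the irreducible curves $\Theta\subset Z$ with $p_1(\Theta)=\Gamma$.

Fix such a curve $\Theta$ and a general point $x\in\Theta$. The stabilizer $I\subset G$ of $x$ fixes $\Theta$ pointwise. In suitable local coordinates $(z,t)$ with $\Theta=\{z=0\}$, the group $I$ scales $z$ by a faithful character and fixes $t$. Let
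$$c=|I\cap G_1|,\qquad e=|I|/c.$$
Then $(z^c,t)$ are local coordinates on $Y$ at $p_1(x)$, and $e$ is the ramification index of the valuation $\operatorname{ord}_\Gamma$ over $\C(S)$.

Let $p_j=p_1\circ\gamma$. We have $p_j(x)=p_1(x)$ if and only if the coset $G_1\gamma$ meets $I$. Exactly $e-1$ indices $j\neq1$ satisfy the condition. For each of them,
$$p_1(z,t)=(z^c,t),\qquad p_j(z,t)=(\zeta z^c,t)$$
with $\zeta\neq1$ a root of unity. So $E_{1j}$ has multiplicity $c$ along $\Theta$, which is also the multiplicity of $p_1^*\Gamma$. We draw two conclusions. First, the coefficient of $\Gamma$ in $\sum_{j\neq1}R_{1j}$ is $e-1$. Second, the sum of the $E_{1j}$ over a $G_1$-orbit of sheets is $G_1$-invariant, and hence is an integral multiple of $p_1^*\Gamma$ over the general point of $\Gamma$. Thus $m_jR_{1j}$ is an integral divisor, and (iii) follows from \eqref{one}.

If $\Gamma$ is not contracted by $f$, the coefficient of $\Gamma$ in $R$ is $e-1$, which proves (ii). In general, $\operatorname{ord}_\Gamma$ restricts to $e$ times the valuation of a curve on a blow-up of $S$. If $\sigma$ vanishes to order $s\geq0$ along that curve, the coefficient of $\Gamma$ in $R$ is $es+e-1\geq e-1$. Hence (i) holds.
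\end{proof}

\subsection{Lefschetz numbers}

\begin{Lemma}\label{lef}
For $j\neq 1$, we have $-\la E_{1j},E_{1j}\ra\leq\beta+K_Y\cdot R_{1j}$.
\end{Lemma}

\begin{proof}
We evaluate
$$\Lambda=\frac1n\int_Z(p_1,p_j)^*[\Delta]$$
in two ways. The normal bundle of $\Delta$ is $T_Y$, and the inverse image of $\Delta$ is the Cartier divisor $E_{1j}$. By the excess intersection formula \cite[Theorem 6.3]{Fu}, $n\Lambda$ is the degree on $E_{1j}$ of the line bundle $p_1^*T_Y/\mathcal{O}(E_{1j})$. Therefore
$$\Lambda=-K_Y\cdot R_{1j}-\la E_{1j},E_{1j}\ra .$$
On the other hand, the Lefschetz formula gives
$$\Lambda=\sum_{r=0}^4(-1)^r\operatorname{tr}\big(\tau\,|\,H^r(Y,\C)\big),\qquad \tau=\frac1n\,p_{1*}\,p_j^*.$$
It suffices to show that every eigenvalue of $\tau$ has absolute value at most 1.

The operator $\tau$ is real and respects the Hodge decomposition. It is the identity on $H^0$ and $H^4$. Since $p_1^*H=p_j^*H$, it fixes $H$ and preserves $H^\perp$. Consider the Hermitian forms
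$$\int x\wedge\overline y,\qquad -\int x\wedge\overline y,\qquad \sqrt{-1}\int x\wedge\overline y\wedge H$$
on the spaces
$$H^{2,0},\qquad H^{1,1}\cap H^\perp,\qquad H^{1,0}$$
respectively. All three are positive definite on both $Y$ and $Z$.\footnote{For the third form, $H$ is represented by the pull-back of a K\"ahler form on $S$. The pull-back is semipositive everywhere and positive on a dense open set.} After the forms on $Z$ are divided by $n$, the maps $p_1^*$ and $p_j^*$ are isometric embeddings, and $\frac1np_{1*}$ is the adjoint of $p_1^*$. So $\tau$ has norm at most 1 on each of the three spaces. Together with complex conjugation, we have covered $H^1$ and $H^2$. By Poincar\'e duality, the eigenvalues of $\tau$ on $H^3$ are those of $\frac1np_{j*}p_1^*$ on $H^1$, to which the same argument applies.
\end{proof}

\subsection{Distances between sheets}
Let $P_i=p_i^*P$. The differences $P_i-P_j$ are orthogonal to $H$. Hence the nonnegative numbers $\delta(i,j)$ defined by
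\begin{equation}\label{dist}
\delta(i,j)^2=-\la P_i-P_j,P_i-P_j\ra=2\la P_i,P_j\ra-2P^2
\end{equation}
are Euclidean distances. They are $G$-invariant and satisfy the triangle inequality. Let
$$M=9v+42b.$$

\begin{Lemma}\label{near}
If $a_j>0$, then $\delta(1,j)\leq 4b\sqrt M/a_j$.
\end{Lemma}

\begin{proof}
Let $\alpha=a_j/(2\,P\cdot H)$. By Lemma \ref{num} and Lemma \ref{coin}(ii),
$$\frac{a_j}{4b}\leq\alpha\leq\frac12 .$$
The class $E_{1j}-\alpha(P_1+P_j)$ is orthogonal to $H$, so its square is nonpositive:
$$\la E_{1j},E_{1j}\ra-4\alpha\,P\cdot R_{1j}+2\alpha^2\big(P^2+\la P_1,P_j\ra\big)\leq0 .$$
Using \eqref{dist}, the inequality $P^2\geq0$, and Lemma \ref{lef}, we find
$$\alpha^2\,\delta(1,j)^2\leq\beta+K_Y\cdot R_{1j}+2\,P\cdot R_{1j}.$$
Since $H$ and $P$ are nef, Lemma \ref{coin}(i) and Lemma \ref{num} give
$$K_Y\cdot R_{1j}\leq P\cdot R_{1j}\leq P\cdot K_Y\leq v+b.$$
Hence $\alpha^2\delta(1,j)^2\leq (6v+39b)+3(v+b)=M$.
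\end{proof}

Primitivity is used only to pass from Lemma \ref{near} to a bound for every pair of sheets.

\begin{Proposition}\label{all}
For all $i$, we have $\delta(1,i)\leq 4k\min(3b,k)\sqrt M$.
\end{Proposition}

\begin{proof}
Choose $j\neq1$ with $a_j$ maximal. By parts (ii) and (iii) of Lemma \ref{coin},
\begin{equation}\label{aj}
a_j\geq \frac bk\qquad\text{and}\qquad a_j\geq\frac1{m_j}.
\end{equation}
Form the graph whose vertices are the sheets and whose edges are the $G$-translates of $\{p_1,p_j\}$. The connected components give a $G$-invariant partition of the sheets into sets of size at least 2. Since the action is primitive, the graph is connected. Every vertex has at least $m_j$ neighbors.

Let $\ell$ be the diameter, and let $x_0,x_1,\ldots,x_\ell$ be a shortest path between two vertices at distance $\ell$. The closed neighborhoods of $x_0,x_3,x_6,\ldots$ are disjoint, and there are more than $\ell/3$ of them. So
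\begin{equation}\label{diam}
\ell\leq k\qquad\text{and}\qquad \ell\leq \frac{3k}{m_j}.
\end{equation}
By Lemma \ref{near} and the triangle inequality,
$$\delta(1,i)\leq \frac{4\ell b\sqrt M}{a_j}.$$
The first inequalities of \eqref{aj} and \eqref{diam} bound the right side by $4k^2\sqrt M$. The second inequalities bound it by $12kb\sqrt M$.
\end{proof}

\section{The norm class}

\subsection{Upper bound}
The {\em norm class}
$$N=P_1+\cdots+P_k$$
is nef and $G$-invariant. Let
$$w=\frac{N^2}{|G|}=\sum_{i=1}^k\la P_1,P_i\ra=kP^2+\frac12\sum_{i=1}^k\delta(1,i)^2 .$$
By Lemma \ref{num} and Proposition \ref{all},
\begin{equation}\label{up}
w\leq k(v+3b)+8k^3M\min(9b^2,k^2).
\end{equation}

\subsection{Lower bound}\label{low}

\begin{Proposition}\label{lower}
We have $w\geq\mu b^2-(v+b)^2$.
\end{Proposition}

\begin{proof}
Let $S'\to Z/G$ be a resolution. The induced morphism
$$\epsilon:S'\to S$$
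is a composition of blow-ups of points. Let $F_1,\ldots,F_r$ be the total transforms of the exceptional curves. They are effective, mutually orthogonal, and of self-intersection $-1$. Since $K_S=0$,
$$K_{S'}=F_1+\cdots+F_r.$$
The invariant class $N$ is the pull-back of a nef real Cartier class on $Z/G$. Let $N'$ be the pull-back of the latter class to $S'$. Then $N'$ is nef and $(N')^2=w$. The push-forward of $N$ to $S$ equals both $|G|\,\epsilon_*N'$ and $kn\,f_*P$. Hence
$$\epsilon_*N'=f_*P=B+kA.$$
We may therefore write
$$N'=\epsilon^*(B+kA)-\sum_s\nu_sF_s,\qquad \nu_s=N'\cdot F_s\geq0 .$$
Since $\sum_s\nu_s=K_{S'}\cdot N'$, we obtain
\begin{equation}\label{mult}
w=(B+kA)^2-\sum_s\nu_s^2\ \geq\ \mu b^2-(K_{S'}\cdot N')^2 .
\end{equation}

To bound $K_{S'}\cdot N'$, choose a composition of blow-ups $\rho:Y'\to Y$ for which $f$ lifts to a morphism $f':Y'\to S'$. The divisor $K_{Y'}-f'^*K_{S'}$ is effective and $P$ is nef, so
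$$f'^*K_{S'}\cdot\rho^*P\leq K_{Y'}\cdot\rho^*P=K_Y\cdot P .$$
Choose also a blow-up $Z'$ of $Z$ on which all $k$ sheets lift to morphisms to $Y'$. The classes $N$ and $N'$ have the same pull-back to $Z'$. Applying the projection formula to each sheet, we find
$$|G|\,(K_{S'}\cdot N')=kn\,(f'^*K_{S'}\cdot\rho^*P).$$
Thus $0\leq K_{S'}\cdot N'\leq K_Y\cdot P\leq v+b$, and the Proposition follows from \eqref{mult}.
\end{proof}

\subsection{Proof of Theorem \ref{cov}}\label{pf2}
We compare \eqref{up} with Proposition \ref{lower} and divide by $b^2$. Since $b\geq1$,
$$\mu\leq(v+1)^2+k(v+3)+8k^3(9v+42b)\min\Big(9,\frac{k^2}{b^2}\Big).$$
The minimum of $9b$ and $k^2/b$ is at most their geometric mean $3k$. So the last term is at most
$$8k^3(81v+126k)=648\,k^3v+1008\,k^4.$$
As $k\geq2$, we have $k(v+3)\leq k^3v+k^4$. Inequality \eqref{ineq} follows. \qed

\subsection{Proof of Theorem \ref{sharp}}
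The right side of \eqref{ineq} is at most
$$(v+1+325k^3)^2\leq(v+326k^3)^2,$$
which proves the lower bound.

For the upper bound, let $L$ be the ample generator of $\Pic(S)$, and let $t$ be the largest integer with $t(t+1)/2\leq g-1$. Then
$$t\leq\sqrt{2g-2},\qquad g\leq (t+1)(t+2)/2.$$
Since $h^0(S,L)=g+1$, there is a pencil in $|L|$ whose members have multiplicity at least $t$ at a given point. All members are integral since $L$ generates $\Pic(S)$. The geometric genus $h$ of the general member satisfies
$$h\leq g-t(t-1)/2\leq 2t+1.$$
Resolve the pencil and contract the $(-1)$-curves in the fibers. We obtain a fibration $\widetilde S\to\PP^1$ with connected fibers of class $F$, where $\widetilde S$ is a blow-up of $S$. Every irreducible curve of negative canonical degree is a horizontal $(-1)$-curve. Hence $K_{\widetilde S}+2F$ is nef, and
$$(K_{\widetilde S}+2F)^2=K_{\widetilde S}^2+8(h-1)\leq16\,t.$$
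Let $Y\to\widetilde S$ be the base change by a cyclic cover $\PP^1\to\PP^1$ of degree $k$ branched at two general points. The surface $Y$ is nonsingular and irreducible, and $K_Y$ is the pull-back of $K_{\widetilde S}+2(1-\frac1k)F$. Therefore
$$\vol(Y)\leq k\,(K_{\widetilde S}+2F)^2\leq16\,k\sqrt{2g-2},$$
as claimed. \qed

\section{Products}

\subsection{Minimal products}
A map \eqref{dom} can be composed with double covers of the factors of arbitrarily large genus. So the degree alone does not bound the volume of the product. We will obtain a bound when the degree is minimal.

Let $S$ be any projective $K3$ surface with $\pd(S)=k<\infty$, and let $\psi$ be a map \eqref{dom} of degree $k$. Let $g_i$ be the genus of $C_i$. Since $S$ is not uniruled, $g_i\geq1$. Let $Y$ be a blow-up of $C_1\times C_2$ on which $\psi$ becomes a morphism $f:Y\to S$, and let
$$\pi_i:Y\to C_i$$
be the projections.

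\begin{Lemma}\label{bir}
Both maps $(\pi_i,f):Y\to C_i\times S$ are birational onto their images.
\end{Lemma}

\begin{proof}
By symmetry, we may take $i=1$. For general $x\in C_1$, let $D_x$ be the normalization of the curve $\psi(\{x\}\times C_2)$. If the claim fails, the map
$$C_2\to D_x$$
has degree greater than 1 for general $x$. Since $S$ is not uniruled, $D_x$ has positive genus for all but countably many $x$.

A curve of positive genus embeds in its Jacobian. So a finite map $C_2\to D$ to such a curve is determined, up to isomorphism of $D$, by the kernel of
$$\operatorname{Jac}(C_2)\to\operatorname{Jac}(D).$$
An abelian variety has only countably many algebraic subgroups. Hence a single map $C_2\to D$ of degree greater than 1 occurs for infinitely many $x$. The two rational maps
$$C_1\times(C_2\times_DC_2)\dashrightarrow S$$
induced by $\psi$ then agree over infinitely many points of $C_1$, and so are equal. We conclude that $\psi$ factors through $C_1\times D$, contrary to the minimality of $k$.
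\end{proof}

\subsection{The genus bound}

\begin{Proposition}\label{genus}
We have $(g_1-1)(g_2-1)\leq k^2$.
\end{Proposition}

\begin{proof}
Let $\Gamma\subset S$ be a general member of a very ample linear system. By Bertini's theorem, $\Gamma'=f^{-1}(\Gamma)$ is nonsingular and irreducible. Let $d_i>0$ be the degree of $\pi_i:\Gamma'\to C_i$. The canonical class of $Y$ exceeds the pull-back of $K_{C_1\times C_2}$ by an effective divisor. By adjunction on $Y$,
\begin{equation}\label{below}
2g(\Gamma')-2\geq k\,\Gamma^2+(2g_1-2)\,d_1+(2g_2-2)\,d_2 .
\end{equation}

By Lemma \ref{bir}, $\Gamma'$ maps birationally onto a curve
$$\Gamma''\subset C_1\times\Gamma$$
of degree $d_1$ over $C_1$ and degree $k$ over $\Gamma$. The rational map
$$S\dashrightarrow\Pic^k(C_1),\qquad s\mapsto\pi_{1*}f^*(s),$$
is constant because $H^1(S,\mathcal{O}_S)=0$. The fibers of $\Gamma''\to\Gamma$ are therefore linearly equivalent divisors on $C_1$, and $\Gamma''$ is numerically equivalent to
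$$d_1\,[C_1\times\mathrm{pt}]+k\,[\mathrm{pt}\times\Gamma].$$
The geometric genus of $\Gamma''$ is at most its arithmetic genus. Using $2g(\Gamma)-2=\Gamma^2$, adjunction on $C_1\times\Gamma$ gives
\begin{equation}\label{above}
2g(\Gamma')-2\leq 2kd_1+(2g_1-2)\,d_1+k\,\Gamma^2 .
\end{equation}
From \eqref{below} and \eqref{above}, we find
$$(g_2-1)\,d_2\leq kd_1.$$
Exchanging the factors gives $(g_1-1)\,d_1\leq kd_2$. The product of the two inequalities is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We may assume $k=\pd(S)$. Since $C_1\times C_2$ is irregular and $S$ is not, $k\geq2$. The surface $C_1\times C_2$ is minimal, so by Proposition \ref{genus},
$$\vol(C_1\times C_2)=8(g_1-1)(g_2-1)\leq8k^2 .$$
Theorem \ref{cov} then yields
$$\mu(S)\leq(8k^2+1)^2+5200\,k^5+1010\,k^4\leq 5740\,k^5<(6k)^5 .$$
If $S$ has Picard rank 1 and genus $g$, the left side is $2g-2$. \qed

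\end{document}
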